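\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem{exm}[thm]{Example}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
  \hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Nind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
  \hbox to 0pt{\hss$#1\nmid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}}
\newcommand{\nind}{\mathop{\mathpalette\Nind{}}}

\DeclareMathOperator{\tp}{tp}
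\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SU}{SU}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}

\title[Cats without rank one]{On categoricity and simplicity of cats without rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the Baldwin--Lachlan theorem fails for Hausdorff cats.
  Every von Neumann factor with separable predual gives rise to an
  uncountably categorical countable Hausdorff cat whose separable
  complete models are classified by Murray--von Neumann dimension.
  There are continuum many of them in type II, and exactly two in type III.
  These cats are \emph{diffuse}, which is a strong way of having no types of rank one.
  We also prove that every diffuse simple Hausdorff cat, and in particular
  every diffuse simple continuous first order theory, is stable.
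\end{abstract}

\maketitle

\section*{Introduction}

A countable first order theory which is categorical in one uncountable
cardinal is categorical in all of them \cite{Mor65}.
It has at most countably many countable models \cite{Mor67}, and in fact
either one or $\aleph_0$ \cite{BL71}.
This last statement, the Baldwin--Lachlan theorem, rests on the presence
of a type of rank one: a model is determined by the size of a basis for that type.

Ben-Yaacov \cite{BY05} extended Morley's theorem to countable Hausdorff
compact abstract theories (cats), with complete models in place of models and
density character in place of cardinality; see also \cite{HH09,SU11}.
This setting includes continuous first order logic, which corresponds to
the \emph{open} Hausdorff cats \cite{BU10}.
In \cite{BY06} he studied supersimplicity and $\SU$-ranks of Hausdorff cats,
with a view to obtaining geometric information about them.
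There he also noted an obstacle, namely that rank one is not to be
expected of a metric structure.

Several parts of the Baldwin--Lachlan analysis have since been recovered
in continuous logic.
Noquez \cite{Noq} showed that uncountably categorical theories have no Vaughtian pairs.
Hanson \cite{HanSM} treated theories which do have strongly minimal sets.
Shelah and Usvyatsov \cite{SU19} showed that in Banach structures a Hilbert
space can take the place of a strongly minimal set.
A theory with exactly two separable models appears in \cite{BU07}, but it is not
uncountably categorical.
To our knowledge, no uncountably categorical countable Hausdorff cat was known
whose number of separable complete models is neither $1$ nor $\aleph_0$.

The following example shows where to look.
Take a Hilbert space and name an infinite orthonormal sequence.
A model is then determined by the dimension of the orthogonal complement of
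the constants, just as the classical theorem would predict.
Now replace the scalars by a von Neumann factor $R$.
Hilbert modules over $R$ of uncountable density are still determined by their density.
The separable ones are determined by their Murray--von Neumann
dimension \cite{MvN36}, which need not be a cardinal.
The class of modules is not compact, since an ultrapower of a normal
representation need not be normal.
Compactness is restored by keeping only the vectors dominated by a fixed
normal state.
The idea of using bounded vectors for this purpose comes from the work of
Goldbring, Hart and Sinclair on correspondences \cite{GHS}.

\medskip\noindent
We consider two questions about theories in which rank one is absent.

The first is whether the Baldwin--Lachlan theorem survives, and the answer is no.
In Section~\ref{sec:Modules} we associate a countable Hausdorff cat $T_R$ with each
factor $R$ with separable predual.
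In Section~\ref{sec:Categoricity} we show that $T_R$ is categorical in every uncountable
density character, and that it has $\aleph_0$, $2^{\aleph_0}$ or $2$ separable complete
models according as $R$ is of type I, II or III (Theorem~\ref{thm:Main}).
Thus even Morley's countable bound fails.
In type II the separable models form a chain of order type $[0,\infty]$, and
von Neumann's continuous geometries take the place of pregeometries.

The second is whether such a theory can be simple without being stable.
This is a version of the long-standing informal question of whether there is an
``essentially continuous'' strictly simple theory; see \cite[Question~0.1]{HanSimple}.
Ben Yaacov \cite{BY13} showed that no randomisation is strictly simple.
Hanson \cite{HanSimple} constructed, from $\mathbb{R}$-forests, a strictly simple
theory which interprets no infinite discrete structure.
In Section~\ref{sec:Simplicity} we show that a trace of rank one is nonetheless
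unavoidable (Theorem~\ref{thm:Simple}).
Every unstable simple Hausdorff cat has an unbounded type on which forking
cannot be undone by alternating automorphisms over the two sides.
We call a theory with no such type \emph{diffuse}.
Hilbert spaces and all the cats $T_R$ are diffuse, and the theorem says that
diffuse simple theories are stable.
The proof adapts the minimal wide types of \cite{SU19} and the alternating
sequences used in \cite{Wag15,HanBU}.

Both answers have limits.
Our counterexamples are Hausdorff cats, and we do not obtain a counterexample in
continuous first order logic (see Remark~\ref{rmk:NotOpen}).
What they show for that logic is that a proof of the Baldwin--Lachlan theorem,
unlike the proof of Morley's theorem in \cite{BY05}, has to use openness.
Theorem~\ref{thm:Simple} does apply to all continuous first order theories, but the
type it produces need not be of rank one.

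\medskip\noindent
We assume that the reader knows the basic theory of cats
\cite{BY03a,BY03b,BY03c}.
What we need about factors is collected in Fact~\ref{fct:Modules}.
Inner products are linear in the first variable, and operations on tuples of
vectors are performed coordinatewise.

\section{Hilbert modules}
\label{sec:Modules}

\begin{conv}
  Throughout, $R$ is a von Neumann factor with separable predual, and $\varphi$ is a
  faithful normal state on $R$.
  A \emph{module} is a Hilbert space, possibly zero, with a normal unital
  representation of $R$.
  Submodules are closed, and embeddings are isometric and $R$-linear.
  We write $L$ for the GNS module of $\varphi$, $\Omega \in L$ for its cyclic vector, and
  $L^{(\lambda)}$ for the direct sum of $\lambda$ copies of $L$.
\end{conv}

The orthogonal complement of a submodule is a submodule.
In other words, the orthogonal projection onto a submodule commutes with $R$.
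The following is the comparison theory of Murray and von Neumann
\cite{MvN36}, applied to projections in the commutant of $R$; see
\cite[Chapters~IV and~V]{Tak}.

\begin{fct}
  \label{fct:Modules}
  \begin{enumerate}
  \item Every module is a direct sum of cyclic modules.
    Cyclic modules are separable, and every separable module embeds in $L^{(\omega)}$.
  \item Of any two modules, one embeds in the other.
    If each embeds in the other, they are isomorphic.
  \item There is a bijection $\dim$ from the isomorphism classes of separable
    modules onto the set
    \begin{gather*}
      \Delta(R) =
      \begin{cases}
        \{0,1,2,\ldots,\infty\} & \text{if $R$ is of type I}, \\
        [0,\infty] & \text{if $R$ is of type II}, \\
        \{0,\infty\} & \text{if $R$ is of type III}.
      \end{cases}
    \end{gather*}
    It is additive on direct sums, and $K$ embeds in $K'$ if and only if
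    $\dim K \leq \dim K'$.
  \end{enumerate}
\end{fct}

All three types occur.
One may take $\mathbb{C}$, the hyperfinite $\mathrm{II}_1$ factor, and a Powers factor.

\begin{lem}
  \label{lem:Large}
  A module $H$ of uncountable density character $\lambda$ is isomorphic to $L^{(\lambda)}$.
\end{lem}
\begin{proof}
  The module $H$ is a direct sum of $\lambda$ non-zero cyclic modules, so it embeds in $L^{(\lambda)}$.
  Now take a maximal family of mutually orthogonal copies of $L$ in $H$.
  The complement of their sum contains no copy of $L$.
  It therefore embeds in $L$, and is separable.
  Hence the family has size $\lambda$, and $L^{(\lambda)}$ embeds in $H$.
  Conclude by Fact~\ref{fct:Modules}(ii).
\end{proof}

\begin{dfn}
  Let $H$ be a module.
  \begin{enumerate}
  \item For $\xi,\eta \in H$ let $[\xi,\eta]$ be the normal functional
    $a \mapsto \langle a\xi,\eta \rangle$ on $R$.
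    The \emph{Gram matrix} of a tuple $(\xi_i)_{i \in I}$ is
    $\bigl( [\xi_i,\xi_j] \bigr)_{i,j \in I}$.
  \item We let $X(H) = \{ \xi \in H \colon [\xi,\xi] \leq \varphi \}$.
  \end{enumerate}
\end{dfn}

The set $X(H)$ is a closed subset of the unit ball of $H$.
If $\xi$ and $\eta$ lie in orthogonal submodules, then
\begin{gather}
  \label{eq:Pythagoras}
  [\xi+\eta,\xi+\eta] = [\xi,\xi] + [\eta,\eta].
\end{gather}
In particular, the projection onto a submodule $H' \subseteq H$ maps $X(H)$ onto $X(H')$.

Fix a large regular cardinal $\kappa$, and call a set \emph{small} if it has size less than $\kappa$.
Let $\cH = L^{(\kappa)}$ and $\cU = X(\cH)$.
The $\kappa$ copies of $\Omega$ belong to $\cU$ and generate $\cH$.
Projecting them, we see that every submodule $H \subseteq \cH$ is generated by $X(H)$.
Since cyclic modules are separable, $X(H)$ is separable if and only if $H$ is,
and otherwise the two have the same density character.

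\begin{lem}
  \label{lem:Gram}
  Let $I$ be a small set.
  \begin{enumerate}
  \item Two $I$-tuples in $\cH$ with the same Gram matrix are conjugate by a
    unitary of $\cH$ which commutes with $R$.
  \item The set $\Gamma_I$ of Gram matrices of $I$-tuples in $\cU$ is compact in the
    topology of pointwise convergence on $R$.
  \end{enumerate}
\end{lem}
\begin{proof}
  \begin{enumerate}
  \item For finitely supported $(a_i)_{i \in I}$ in $R$ we have
    \begin{gather*}
      \Bigl\| \sum_i a_i\xi_i \Bigr\|^2 = \sum_{i,j} [\xi_i,\xi_j](a_j^*a_i).
    \end{gather*}
    So if $\xi$ and $\xi'$ have the same Gram matrix, then $\xi_i \mapsto \xi'_i$ extends to
    an isomorphism of the submodules they generate.
    The complements of these submodules have density character $\kappa$, and are
    isomorphic by Lemma~\ref{lem:Large}.

  \item Let $\Gamma'_I$ be the set of matrices $(\psi_{ij})$ of linear functionals on $R$ such that
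    $\psi_{ii} \leq \varphi$ for all $i$, and
    $\sum_{i,j} \psi_{ij}(a_j^*a_i) \geq 0$ for all finitely supported $(a_i)$.
    Clearly $\Gamma_I \subseteq \Gamma'_I$.
    For a matrix in $\Gamma'_I$, the Cauchy--Schwarz inequality gives
    \begin{gather}
      \label{eq:CS}
      |\psi_{ij}(a)|^2 \leq \psi_{ii}(a^*a)\,\psi_{jj}(1) \leq \varphi(a^*a).
    \end{gather}
    Thus $\Gamma'_I$ is a closed subset of a power of the unit ball of $R^*$, and is
    compact.
    It remains to show that $\Gamma'_I \subseteq \Gamma_I$.

    Let $(\psi_{ij}) \in \Gamma'_I$.
    By \eqref{eq:CS} each $\psi_{ij}$ is $\sigma$-strongly continuous, hence normal.
    Equip the algebraic direct sum $\bigoplus_I R$ with the positive form
    $\langle (a_i),(b_j) \rangle = \sum_{i,j}\psi_{ij}(b_j^*a_i)$, and let $H$ be its
    Hausdorff completion.
    Left multiplication by a contraction $c \in R$ is contractive, because
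    $1-c^*c$ is of the form $d^*d$.
    The resulting representation of $R$ on $H$ is normal, since the coefficients
    $c \mapsto \psi_{ij}(b^*ca)$ are.
    The canonical generators of $H$ have Gram matrix $(\psi_{ij})$, so they lie in $X(H)$.
    Finally, $H$ embeds in $\cH$ by Fact~\ref{fct:Modules}(i).
    \qedhere
  \end{enumerate}
\end{proof}

\begin{dfn}
  Fix a countable $\sigma$-weakly dense set $R_0 \subseteq R$ containing $1$.
  We make $\cU$ into a structure in the following countable language.
  \begin{enumerate}
  \item For each $a \in R_0$ and each closed disc $F \subseteq \mathbb{C}$ with rational centre and
    radius, there is a binary relation $\langle ax,y \rangle \in F$.
  \item For each $n < \omega$ there is a constant $e_n$, namely the vector $\Omega$ in the
    $n$th copy of $L$.
  \end{enumerate}
  A \emph{formula} is a positive Boolean combination of atomic formulae.
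  For $A \subseteq \cU$ we let $H_A$ be the submodule generated by $A$ and the constants, and
  $P_A$ the projection onto $H_A$.
  In particular $H_\varnothing \cong L^{(\omega)}$.
\end{dfn}

\begin{prp}
  \label{prp:Cat}
  The structure $\cU$ is a $\kappa$-universal domain for a countable Hausdorff cat $T_R$, and
  $\|x-y\|$ is a definable metric on it.
  The type of a tuple $\xi$ over $A$ can be identified with the Gram matrix of the tuple
  consisting of $\xi$, $A$ and the constants.
  The topology on types is that of pointwise convergence of Gram matrices.
\end{prp}
\begin{proof}
  The formulae satisfied by a tuple determine the values on $R_0$ of the entries of
  its Gram matrix, constants included.
  By normality they determine the whole matrix.
  So by Lemma~\ref{lem:Gram}(i), every map between small subsets of $\cU$ which
  preserves formulae extends to an automorphism.

  Let $\Sigma(x,A)$ be a small, finitely satisfiable set of formulae, and let $I$ index
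  $x$, $A$ and the constants.
  The matrices in $\Gamma_I$ which extend the Gram matrix of $A$ and the constants form a
  closed set.
  Each formula defines a closed subset of it, equality being the condition
  $\|x-y\|^2 = 0$.
  By Lemma~\ref{lem:Gram}(ii), some such matrix satisfies all of $\Sigma$.
  Realise it in $\cU$, and use Lemma~\ref{lem:Gram}(i) to move $A$ and the constants
  back into place.
  Thus $\cU$ is $\kappa$-homogeneous and $\kappa$-compact.

  A compact subset of $\mathbb{C}$ is an intersection of finite unions of rational closed
  discs.
  The logic topology is therefore that of pointwise convergence on $R_0$.
  This topology is Hausdorff, and it is coarser than the compact topology of
  pointwise convergence on $R$, so the two agree.
  Lastly, $\|x-y\|$ is a continuous function of $\tp(x,y)$.
\end{proof}

The type spaces do not depend on $\kappa$, so neither does $T_R$.

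\section{Categoricity}
\label{sec:Categoricity}

We use the notion of model for which Morley's theorem is proved in \cite{BY05}.

\begin{dfn}
  A \emph{complete model} is a small, metrically closed set $M \subseteq \cU$ such that, for each
  $n$, the types realised in $M$ are dense in $\tS_n(M)$.
  An \emph{embedding} of complete models is a type-preserving map, and an
  \emph{isomorphism} is a surjective embedding.
\end{dfn}

The density condition is the Tarski--Vaught test.
For an open Hausdorff cat it singles out the models in the sense of continuous logic.

\begin{prp}
  \label{prp:Models}
  The complete models of $T_R$ are precisely the small sets of the form $X(H)$, where $H$ is a
  submodule of $\cH$ containing $H_\varnothing$.
\end{prp}
\begin{proof}
  Let $M$ be a complete model.
  Clearly $M \subseteq X(H_M)$.
  Let $\eta \in X(H_M)$, and choose a net $(\xi_\alpha)$ in $M$ with
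  $\tp(\xi_\alpha/M) \to \tp(\eta/M)$.
  Then $\|\xi_\alpha\| \to \|\eta\|$, and
  $\langle \xi_\alpha,am \rangle \to \langle \eta,am \rangle$ whenever $a \in R$ and $m$ is
  a member of $M$ or a constant.
  The vectors $am$ span a dense subspace of $H_M$, so $\xi_\alpha \to \eta$ weakly.
  Since the norms converge as well, $\xi_\alpha \to \eta$ in norm, and $\eta \in M$.
  Thus $M = X(H_M)$.

  Conversely, let $H \supseteq H_\varnothing$ be a submodule with $M = X(H)$ small.
  Then $M$ is closed and $H_M = H$.
  Let $\xi \in \cU^n$, and write $\xi = \eta + \zeta$ with $\eta = P_M\xi$.
  We must approximate $\tp(\xi/M)$ by types realised in $M$.

  Decompose $H_\varnothing$ as $\bigoplus_{k<\omega} H_k$ with each $H_k \cong L^{(\omega)}$, and let
  $Q_k$ be the projection onto $H_k$.
  Then $Q_k \to 0$ strongly.
  The module generated by $\zeta$ is separable, so there is a tuple $\zeta^k$ in $H_k$ with
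  the same Gram matrix as $\zeta$.
  Put
  \begin{gather*}
    \xi^k = (1-Q_k)\eta + \zeta^k .
  \end{gather*}
  By \eqref{eq:Pythagoras}, for each $i<n$ we have
  \begin{gather*}
    [\xi^k_i,\xi^k_i]
    = [(1-Q_k)\eta_i,(1-Q_k)\eta_i] + [\zeta_i,\zeta_i]
    \leq [\eta_i,\eta_i] + [\zeta_i,\zeta_i]
    = [\xi_i,\xi_i] \leq \varphi .
  \end{gather*}
  So $\xi^k \in M^n$.
  The sequences $(\zeta^k_i)_k$ are bounded and orthogonal, hence weakly null.
  For $a \in R$ and $m \in M$ it follows that
  \begin{align*}
    \langle a\xi^k_i,m \rangle
    & \longrightarrow \langle a\eta_i,m \rangle = \langle a\xi_i,m \rangle, \\
    \langle a\xi^k_i,\xi^k_j \rangle
    = \langle a(1-Q_k)\eta_i,\eta_j \rangle + \langle a\zeta_i,\zeta_j \rangle
    & \longrightarrow \langle a\xi_i,\xi_j \rangle .
  \end{align*}
  By Proposition~\ref{prp:Cat}, $\tp(\xi^k/M) \to \tp(\xi/M)$.
\end{proof}

\begin{thm}
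  \label{thm:Main}
  Let $R$ be a factor with separable predual.
  \begin{enumerate}
  \item The countable Hausdorff cat $T_R$ has exactly one complete model, up to
    isomorphism, in every uncountable density character.
  \item Its separable complete models, up to isomorphism and ordered by
    embeddability, form a chain isomorphic to $\Delta(R)$.
    Their number is $\aleph_0$ if $R$ is of type I, $2^{\aleph_0}$ if $R$ is of type II, and $2$ if
    $R$ is of type III.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Proposition~\ref{prp:Models}, the complete models are the small sets
  $M_K = X(H_\varnothing \oplus K)$, where $K$ is a submodule orthogonal to $H_\varnothing$.
  Up to isomorphism every module occurs as $K$, provided that $\kappa$ is large enough.

  An embedding $M_K \to M_{K'}$ preserves Gram matrices and fixes the constants.
  It therefore extends to an embedding of modules
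  $H_\varnothing \oplus K \to H_\varnothing \oplus K'$ which is the identity on $H_\varnothing$.
  This restricts to an embedding $K \to K'$, which is onto if the original map is,
  because $M_{K'}$ generates $H_\varnothing \oplus K'$.
  Conversely, an embedding or isomorphism $K \to K'$ induces one from $M_K$ to $M_{K'}$.

  The model $M_K$ is separable if and only if $K$ is, and otherwise they have the same
  density character.
  Now (i) follows from Lemma~\ref{lem:Large}, and (ii) from Fact~\ref{fct:Modules}(iii).
\end{proof}

\begin{cor}
  There are uncountably categorical countable Hausdorff cats with exactly two
  separable complete models, and others with continuum many.
  They can be chosen so that no complete model has a minimal proper extension.
\end{cor}
\begin{proof}
  Take $R$ of type III, or of type II.
  In either case Fact~\ref{fct:Modules} shows that every non-zero module is a sum of
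  two non-zero modules.
  So whenever $K \subsetneq K'$, there is a submodule strictly between them.
\end{proof}

When $R$ is of type $\mathrm{II}_1$, the complete models between $M_0$ and $M_K$, for $K \cong L$,
correspond to the projections of the commutant of $R$ on $L$.
They thus form a continuous geometry, in which there are no points.

In contrast with this, forking in $T_R$ behaves just as it does in a Hilbert space.

\begin{prp}
  \label{prp:Forking}
  Let $A \subseteq B \subseteq \cU$ be small, and let $\xi$ and $\xi'$ be finite tuples.
  \begin{enumerate}
  \item $\xi \ind_A B$ if and only if $P_B\xi = P_A\xi$.
  \item If $\xi \equiv_A \xi'$, then $\xi$ and $\xi'$ have the same Lascar strong type over $A$.
  \item $T_R$ is $\omega$-stable and supersimple, in the sense of \cite{BY05,BY06}.
  \end{enumerate}
\end{prp}
\begin{proof}
  Put $\eta = P_A\xi$ and $\zeta = \xi-\eta$.
  If $\zeta'$ is orthogonal to $H_A$ and has the same Gram matrix as $\zeta$, then
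  $\eta + \zeta'$ is a tuple in $\cU$ realising $\tp(\xi/A)$, and every realisation is of
  this form.
  Such a $\zeta'$ can be found orthogonal to any given submodule of small density character.
  \begin{enumerate}
  \item Assume $P_B\xi = \eta$, and let $(B_k)$ be an $A$-indiscernible sequence with $B_0 = B$.
    Choose $\zeta'$ orthogonal to all the $H_{B_k}$.
    Then $(\eta+\zeta')B_k \equiv_A \xi B$ for all $k$, so $\tp(\xi/B)$ does not divide over $A$.

    Otherwise there are $i$, $a \in R$ and $m \in B$ such that
    $c = \langle a\xi_i,m-P_Am \rangle \neq 0$.
    Take conjugates $B_k$ of $B$ over $A$ for which the modules $H_{B_k} \ominus H_A$ are
    mutually orthogonal, and let $m_k \in B_k$ correspond to $m$.
    The sequence $(B_k)$ is $A$-indiscernible.
    If $xB_k \equiv_A \xi B$ for all $k$, then $\langle ax_i,m_k-P_Am \rangle = c$ for all $k$,
    contradicting Bessel's inequality.

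  \item Choose copies $\zeta^1,\zeta^2,\ldots$ of $\zeta$ which generate mutually orthogonal modules, all
    orthogonal to $H_{A\xi\xi'}$.
    The sequence $(\eta+\zeta^k)_{k \geq 1}$ remains $A$-indiscernible when either $\xi$ or $\xi'$ is
    put in front of it.

  \item Let $A$ be countable, and fix a copy $K$ of $L^{(\omega)}$ orthogonal to $H_A$.
    Every type of a finite tuple over $A$ is realised in the separable space
    $X(H_A \oplus K)$, so $T_R$ is $\omega$-stable.

    Given $\xi$, $B$ and $\varepsilon > 0$, choose a finite $B_0 \subseteq B$ such that
    $\|(P_B-P_{B_0})\xi_i\| \leq \varepsilon$ for all $i$.
    The operator $1-P_B+P_{B_0}$ is the projection onto a submodule, so it maps $\xi$ to a
    tuple in $\cU$.
    This tuple is within $\varepsilon$ of $\xi$, and by (i) it is independent from $B$ over $B_0$.
    \qedhere
  \end{enumerate}
\end{proof}

\begin{rmk}
  \label{rmk:NotOpen}
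  Let $R$ be of type $\mathrm{II}_1$ and let $\varphi$ be its trace.
  Then $T_R$ is not open, so it is not a continuous first order theory.

  Indeed, consider a copy of $L = L^2(R,\varphi)$ orthogonal to $H_\varnothing$.
  Here $X(L)$ is the operator norm unit ball of $R$.
  Choose projections $p_k \in R$ of trace $1/2$ converging $\sigma$-weakly to $1/2$, for instance a
  Rademacher sequence in a diffuse abelian subalgebra.
  Since $[p_k,p_k](a) = \varphi(ap_k) \to \varphi(a)/2$, we have $\tp(p_k) \to \tp(\Omega/\sqrt2)$.
  The condition $\operatorname{Re} \langle x,y \rangle > 1/2$ is open, and it holds of
  $(\Omega/\sqrt2,\Omega)$.
  But any $\eta \in \cU$ projects onto a contraction $u \in X(L)$, whereby
  $|\langle p_k,\eta \rangle| = |\varphi(u^*p_k)| \leq 1/2$.
  So the projection $\tS_2(T_R) \to \tS_1(T_R)$ is not an open map.
\end{rmk}

\begin{qst}
  Omitting the constants when $R = \mathbb{C}$ gives a cat with a single separable complete model.
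  Apart from $1$, $2$, $\aleph_0$ and $2^{\aleph_0}$, which cardinals occur as the number of
  separable complete models of an uncountably categorical countable Hausdorff cat?
\end{qst}

\section{Simplicity}
\label{sec:Simplicity}

\begin{conv}
  In this section $T$ is an arbitrary simple Hausdorff cat with universal domain $\cU$.
  The letters $A$, $B$, $C$ denote small sets of real elements.
  We write $\hat A$ for the bounded closure of $A$, viewed as a small tuple of
  hyperimaginaries.
\end{conv}

Hausdorff cats are thick, so the following is available \cite{BY03b,BY03c}.

\begin{fct}
  \label{fct:Simple}
  \begin{enumerate}
  \item Independence, of real tuples or of hyperimaginaries, satisfies symmetry,
    transitivity, extension and local character, and Morley sequences exist.
    Independence over $A$ is the same as independence over $\hat A$.
  \item (Independence theorem.)
    Assume $b \ind_A b'$, $c \ind_A b$, $c' \ind_A b'$ and $c \equiv_{\hat A} c'$.
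    Then there is $c'' \ind_A bb'$ with $c'' \equiv_{\hat Ab} c$ and $c'' \equiv_{\hat Ab'} c'$.
  \item Indiscernibility over $A$ is type-definable, and the members of an
    $A$-indiscernible sequence have the same type over $\hat A$.
  \item If $q$ is a complete type over $\hat A$, then the condition
    ``$x \vDash q$ and $x \ind_A y$'' is type-definable over $\hat A$.
  \end{enumerate}
\end{fct}

\begin{dfn}
  For a finite tuple $b$ and sets $A \subseteq B$, let $G(b,B/A)$ be the group generated by
  $\Aut(\cU/\widehat{Ab})$ and $\Aut(\cU/\hat B)$.

  We say that $T$ is \emph{diffuse} if for every $A$ and every finite real tuple $b$ which is not
  bounded over $A$, there is $B \supseteq A$ such that $b \nind_A B$, and yet $gb \ind_A b$ for
  some $g \in G(b,B/A)$.
\end{dfn}

If $b \ind_A B$, then by extension such a $g$ exists already in $\Aut(\cU/\hat B)$.
Diffuseness says that the converse fails for every unbounded type.
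When $\tp(b/A)$ has rank one the converse holds, because $b \nind_A B$ then makes $b$
bounded over $B$, so that $G(b,B/A)$ fixes $b$.
Thus a diffuse theory has no types of rank one in its real sorts.

\begin{exm}
  Each $T_R$ is diffuse.
  Let $\xi$ be unbounded over $A$, and write $\xi = \eta+\zeta$ with $\eta = P_A\xi$, so that
  $\zeta \neq 0$.
  Let $\zeta'$ have the same Gram matrix as $\zeta$ and be orthogonal to $H_{A\xi}$.
  Put $\xi' = \eta + \zeta'$, and let $B$ consist of $A$ and the tuple
  $\eta + (\zeta+\zeta')/\sqrt2$.
  By Proposition~\ref{prp:Forking}(i), $\xi \nind_A B$ and $\xi' \ind_A \xi$.
  The unitary which exchanges the modules generated by $\zeta$ and $\zeta'$, and fixes their
  complement, fixes $B$ and sends $\xi$ to $\xi'$.
  By Proposition~\ref{prp:Forking}(ii) it follows that $\xi \equiv_{\hat B} \xi'$.
  The same argument applies to plain Hilbert spaces.
\end{exm}

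In classical logic one finds a type of rank one by forking for as long as two distinct
realisations remain.
This fails for metric structures, because inequality is not type-definable.
Instability, however, provides a type-definable substitute for it.

\begin{lem}
  \label{lem:Z}
  Assume that $T$ is unstable.
  Then there are a set $C$, a finite real tuple $b$, and an irreflexive relation $Z(y,y')$,
  type-definable over $\hat C$, such that:
  \begin{enumerate}
  \item $Z(b,b')$ holds for some $b' \equiv_{\hat C} b$.
  \item If $A \supseteq C$, $Z(b_0,b_1)$, $b_2 \equiv_{\hat A} b_1$ and $b_2 \ind_A b_0$, then $Z(b_0,b_2)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Suppose first that whenever $c$ is a finite real tuple, $C \subseteq B$ and $c \ind_C B$, the type
  $\tp(c/B)$ is determined by $\tp(c/\hat C)$.
  By local character there would be cardinals $\mu$ and $\nu$ such that the number of types over
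  any set $B$ is at most $|B|^\mu \cdot \nu$, and $T$ would be stable.
  So there are $C$ and finite real tuples $c_0$, $c_1$, $b$ with
  \begin{gather*}
    c_0 \equiv_{\hat C} c_1, \qquad c_0 \ind_C b, \qquad c_1 \ind_C b, \qquad c_0b \not\equiv c_1b .
  \end{gather*}
  Let $Z(y,y')$ say that there is $c$ such that
  \begin{gather*}
    c \ind_C yy', \qquad cy \equiv_{\hat C} c_0b, \qquad cy' \equiv_{\hat C} c_1b .
  \end{gather*}
  This relation is irreflexive, and it is type-definable by Fact~\ref{fct:Simple}(iv).

  \begin{enumerate}
  \item Choose $c'b' \equiv_{\hat C} c_1b$ with $b' \ind_C b$, and apply the independence theorem to
    $c_0$ over $b$ and $c'$ over $b'$.

  \item Let $c$ witness $Z(b_0,b_1)$.
    By extension we may assume that $c \ind_C Ab_0b_1$.
    Choose $c'$ such that $c'b_2 \equiv_{\hat A} cb_1$.
    Then $c \ind_A b_0$, $c' \ind_A b_2$ and $c \equiv_{\hat A} c'$.
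    The independence theorem gives $c'' \ind_A b_0b_2$ with
    $c''b_0 \equiv_{\hat A} cb_0$ and $c''b_2 \equiv_{\hat A} cb_1$.
    Since also $c'' \ind_C A$, we get $c'' \ind_C b_0b_2$, so $c''$ witnesses $Z(b_0,b_2)$.
    \qedhere
  \end{enumerate}
\end{proof}

From now on assume that $T$ is unstable, and fix $C$, $b$ and $Z$ as in Lemma~\ref{lem:Z}.
Say that a tuple $b_0$ is \emph{wide} over $A \supseteq C$ if $Z(b_0,b_1)$ holds for some
$b_1 \equiv_{\hat A} b_0$.
In that case $b_0$ is unbounded over $A$, because $Z$ is irreflexive.
Moreover, by Lemma~\ref{lem:Z}(ii), $Z$ then holds of any two independent realisations of
$\tp(b_0/\hat A)$.

\begin{lem}
  \label{lem:Minimal}
  There is $A \supseteq C$ such that $b$ is wide over $A$, and $b \ind_A B$ for every $B \supseteq A$
  over which $b$ is wide.
\end{lem}
\begin{proof}
  We first show that if $b$ is wide over each member of an increasing chain $(A_i)$, then it is
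  wide over the union $A$.
  For each $i$, a Morley sequence in $\tp(b/\hat A_i)$ which starts with $b$ satisfies the
  partial type
  \begin{gather*}
    \text{``$(y_k)_{k<\omega}$ is $A_i$-indiscernible, $y_0 = b$, and $Z(y_0,y_1)$''.}
  \end{gather*}
  By compactness the same is satisfiable over $A$.
  By Fact~\ref{fct:Simple}(iii), $b$ is wide over $A$.

  If the lemma were false, we could start from $C$ and build arbitrarily long increasing chains
  $(A_i)$ with $b$ wide over each $A_i$ and $b \nind_{A_i} A_{i+1}$.
  This contradicts local character.
\end{proof}

Fix such an $A$, and a set $B \supseteq A$.
The conclusion of Lemma~\ref{lem:Minimal} holds equally for every realisation of
$\tp(b/\hat A)$.
Let $\alpha$ enumerate $\widehat{Ab}$, and let $\beta$ enumerate $\hat B$.

\begin{dfn}
  A \emph{chain} of length $n$ is a sequence $(\gamma_0,\ldots,\gamma_n)$ with
  $\gamma_0 \equiv_{\hat A} \alpha$, such that $\gamma_i\gamma_j \equiv_{\hat A} \alpha\beta$ whenever $i$ is
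  even and $|i-j| = 1$.
  For even $i$, we write $b(\gamma_i)$ for the copy of $b$ inside $\gamma_i$.
  \begin{enumerate}
  \item The chain is \emph{free} if $\gamma_{i+1} \ind_{\gamma_i} \gamma_{\leq i}$ for all $i < n$.
  \item The chain is \emph{separated} if $n$ is even and $Z\bigl( b(\gamma_0),b(\gamma_n) \bigr)$ holds.
  \end{enumerate}
\end{dfn}

Each term of a chain is the bounded closure of a set containing $A$, so it may serve as
a base in Lemmas~\ref{lem:Z} and~\ref{lem:Minimal}.
By extension, any free chain can be prolonged freely.
By transitivity, a free chain satisfies
\begin{gather}
  \label{eq:Markov}
  \gamma_{>i} \ind_{\gamma_i} \gamma_{<i} \qquad \text{for all } i .
\end{gather}
Since types need not be stationary, two free chains of the same length may have different
types.
As far as $Z$ is concerned this makes no difference.

\begin{lem}
  \label{lem:Free}
  If some chain of length $n$ is separated, then so is every free chain of length $n$.
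\end{lem}
\begin{proof}
  Let $(\gamma_j)$ be a free chain of length $n$.
  We show by induction on $i \leq n$ that there is a separated chain $(\delta_j)$ of length $n$
  with $\delta_{\leq i} = \gamma_{\leq i}$.
  For $i = 0$, move the given chain by an automorphism over $\hat A$.

  Suppose that $(\delta_j)$ is as required for some $i < n$.
  Then $\delta_{i+1} \equiv_{\gamma_i} \gamma_{i+1}$.
  By extension we can find $\delta'_{>i} \equiv_{\gamma_i} \delta_{>i}$ such that
  \begin{gather*}
    \delta'_{i+1} = \gamma_{i+1} \qquad \text{and} \qquad
    \delta'_{>i} \ind_{\gamma_i\gamma_{i+1}} \gamma_0 .
  \end{gather*}
  As $\gamma_{i+1} \ind_{\gamma_i} \gamma_0$, transitivity gives $\delta'_{>i} \ind_{\gamma_i} \gamma_0$.
  Now apply Lemma~\ref{lem:Z}(ii), over $\gamma_i$, to the tuples $b(\gamma_0)$, $b(\delta_n)$ and
  $b(\delta'_n)$.
  It shows that the chain $(\gamma_{\leq i},\delta'_{>i})$ is separated, and this chain agrees with
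  $(\gamma_j)$ up to $i+1$.
\end{proof}

\begin{thm}
  \label{thm:Simple}
  Let $T$ be a simple, unstable Hausdorff cat.
  Then there are a set $A$ and a finite real tuple $b$, unbounded over $A$, such that for every
  $B \supseteq A$:
  \begin{gather*}
    b \ind_A B \quad \Longleftrightarrow \quad
    gb \ind_A b \ \text{ for some } g \in G(b,B/A).
  \end{gather*}
\end{thm}
\begin{proof}
  Take $b$ and $A$ as above.
  We have already noted the implication from left to right.
  For the converse, assume that $gb \ind_A b$, and suppose for a contradiction that
  $b \nind_A B$.

  Write $g = g_1h_1 \cdots g_mh_m$, where the $g_i$ fix $\alpha$ and the $h_i$ fix $\beta$.
  Then
  \begin{gather*}
    \alpha,\quad g_1\beta,\quad g_1h_1\alpha,\quad g_1h_1g_2\beta,\quad \ldots,\quad g\alpha
  \end{gather*}
  is a chain.
  It is separated, because $b$ and $gb$ are independent realisations of $\tp(b/\hat A)$.
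  Let $k$ be least such that there is a separated chain of length $2k$.
  Since $Z$ is irreflexive, $k \geq 1$.

  Take a free chain $(\gamma_0,\ldots,\gamma_k)$, and choose $\gamma'_{<k} \equiv_{\gamma_k} \gamma_{<k}$ with
  $\gamma'_{<k} \ind_{\gamma_k} \gamma_{<k}$.
  Put $\gamma'_k = \gamma_k$, and consider the chain
  \begin{gather}
    \label{eq:Reflected}
    \gamma_0,\ \ldots,\ \gamma_{k-1},\ \gamma_k,\ \gamma'_{k-1},\ \ldots,\ \gamma'_0 .
  \end{gather}
  We claim that it is free.
  Only the second half needs checking.
  For $0 < i \leq k$, by \eqref{eq:Markov} and by the choice of $\gamma'_{<k}$, we have
  \begin{gather*}
    \gamma'_{i-1} \ind_{\gamma'_i} \gamma'_i \cdots \gamma'_k
    \qquad \text{and} \qquad
    \gamma'_{i-1} \ind_{\gamma'_i \cdots \gamma'_k} \gamma_{<k} .
  \end{gather*}
  The claim follows by transitivity.

  By Lemma~\ref{lem:Free}, the chain \eqref{eq:Reflected} is separated.
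  Its two ends have the same type over $\gamma_k$, so $b(\gamma_0)$ is wide over $\gamma_k$.
  By Lemma~\ref{lem:Minimal},
  \begin{gather*}
    b(\gamma_0) \ind_A \gamma_k .
  \end{gather*}
  If $k = 1$, this says that $b \ind_A B$, contrary to our assumption.

  So $k \geq 2$.
  Let $\ell$ be whichever of $k$ and $k+1$ is even.
  If $\ell = k+1$, prolong $(\gamma_0,\ldots,\gamma_k)$ freely by one term.
  In either case $b(\gamma_0) \ind_A \gamma_\ell$, by transitivity.
  Then $b(\gamma_0)$ and $b(\gamma_\ell)$ are independent realisations of $\tp(b/\hat A)$, so the chain
  $(\gamma_0,\ldots,\gamma_\ell)$ is separated.
  But $\ell \leq k+1 < 2k$, contradicting the choice of $k$.
\end{proof}

\begin{cor}
  A diffuse simple Hausdorff cat is stable, and a diffuse supersimple one is superstable.
  In particular this holds for continuous first order theories.
\end{cor}
\begin{proof}
  The tuple $b$ and the set $A$ of Theorem~\ref{thm:Simple} witness that an unstable simple
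  Hausdorff cat is not diffuse.
  The second assertion follows, since superstable means stable and supersimple \cite{BY06}.
\end{proof}

\begin{qst}
  Assume that $T$ is supersimple and unstable.
  Must there be an unbounded hyperimaginary type all of whose forking extensions are bounded?
\end{qst}

\end{document}
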